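\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setenumerate{label=\upshape{(\roman*)},leftmargin=*}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{p}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Einf}{\mathbb{E}_\infty}
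\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\Pic}{\mathcal{P}\mathrm{ic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Ori}{\operatorname{Or}}
\newcommand{\colim}{\operatorname*{colim}}

\title{$\Einf$-orientations of algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the maps of motivic $\Einf$-rings $\MGL\to\KGL$ over the integers, and we decide over every base which orientations with integer coefficients are induced by such a map.
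The criterion is the norm relation known from topology, imposed at the primes that are not nilpotent on the base.
Unlike in topology, an orientation over $\Z$ that has one $\Einf$-refinement has uncountably many.
We also compute, up to homotopy, all natural endomorphisms of algebraic $K$-theory as a spectrum and as an $\Einf$-ring.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An orientation of a cohomology theory is a multiplicative choice of Thom classes.
Orientations are classified by power series, but it is a much more delicate problem to decide which of them are multiplicative up to coherent homotopy, and in how many ways.
For topological $K$-theory this was done by Ando, Hopkins and Rezk in the real case \cite{AHR} and by Walker in the complex case \cite{Wa}; see also \cite{HL}.
We solve the problem for algebraic $K$-theory.

\subsection{Orientations}

Let $\MGL_S$ and $\KGL_S$ be the algebraic cobordism and $K$-theory spectra over a qcqs scheme $S$, and put
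\[
	\Ori(\KGL_S) := \Map_{\CAlg(\SH(S))}(\MGL_S,\KGL_S).
\]
The standard orientation lifts to a point of this space \cite[\S6]{HJNTY}.
Write $t$ for the class of the universal line bundle and $x:=t-1$.
We view power series in $x$ as functions of $t$.
Given $f\in 1+x\Z[[x]]$, we obtain an orientation $\tau_f$ of $\KGL_S$ by multiplying the standard Thom class of a line bundle $\mathcal{L}$ by $f(\mathcal{L})$.
Over $\Z$ or a field, every orientation has this form.
For a prime $p$, consider the following identity in $\Z_p[\zeta_p][[x]]$:
\[
	\prod_{\zeta^p=1}f(\zeta t) = f(t^p)\prod_{\zeta^p=1}f(\zeta). \tag{$\mathrm{N}_p$}
\]
It is a form of Ando's criterion \cite{An}, and it amounts to a system of Kummer congruences (Lemma \ref{lem:norm}).

\begin{theorem}\label{thm1}
Let $S$ be a non-empty qcqs scheme and $f\in 1+x\Z[[x]]$.
The orientation $\tau_f$ is induced by an $\Einf$-map $\MGL_S\to\KGL_S$ if and only if $f$ satisfies $(\mathrm{N}_p)$ for every prime $p$ that is not nilpotent on $S$.
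\end{theorem}

For $p$-adic complex $K$-theory, an $\Einf$-refinement of an orientation is unique up to homotopy.
In algebraic $K$-theory, uniqueness depends on the base.

\begin{theorem}\label{thm2}
Over a finite field, two $\Einf$-maps $\MGL\to\KGL$ inducing the same orientation are homotopic.
Over $\Z$, there is an exact sequence of abelian groups
\[
	0 \to \prod_p x\Z_p[[x]] \to \pi_0\Ori(\KGL_\Z) \to
	\bigl\{ f\in 1+x\Z[[x]] \bigm| (\mathrm{N}_p) \text{ holds for all } p \bigr\} \to 0.
\]
\end{theorem}

Both ends of the sequence are uncountable.
After completion at any prime, we determine the higher homotopy groups as well (Theorem \ref{thm:padic}).

\subsection{Operations}

The kernel in Theorem \ref{thm2} has an additive counterpart which is easy to write down.
Let $K$ be the presheaf of $K$-theory spectra on smooth $\Z$-schemes.
For such a scheme $X$, let $i\colon X_{\F_p}\to X$ be the inclusion of the fibre at $p$, let $\mathrm{Fr}$ be its absolute Frobenius, and consider
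\[
	\gamma_p \colon K(X) \xrightarrow{i^*} K(X_{\F_p}) \xrightarrow{\mathrm{Fr}^*} K(X_{\F_p}) \xrightarrow{i_*} K(X).
\]
Let $\Lambda_p\subset\Z_p[[x]]$ consist of the series $g$ with $\sum_{\zeta^p=1}g(\zeta t)=0$.

\begin{theorem}\label{thm3}
Evaluation on the universal line bundle gives an exact sequence
\[
	0 \to \prod_p \Z_p[[x]]/\Lambda_p \to \pi_0\Map(K,K) \to
	\bigl\{ g\in\Z[[x]] \bigm| g\in\Lambda_p \text{ for all } p \bigr\} \to 0,
\]
where the maps are taken in presheaves of spectra.
The kernel consists of the maps that are null as maps of presheaves of spaces.
Each $\gamma_p$ is an element of infinite order in this kernel.
\end{theorem}

Nothing of the sort happens for multiplicative operations.

\begin{theorem}\label{thm4}
Up to homotopy, the only endomorphisms of $K$ as a presheaf of $\Einf$-rings are the identity and the duality.
\end{theorem}

\begin{remark}
Connective $K$-theory of commutative rings is left Kan extended from smooth $\Z$-algebras \cite[Appendix A]{EHKSY}.
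Thus Theorems \ref{thm3} and \ref{thm4} also describe the endomorphisms of the functor $R\mapsto K(R)$ on all commutative rings.
\end{remark}

\subsection{Earlier work and method}

Riou computed the endomorphisms of $K$-theory as a motivic space and as a $\PP^1$-spectrum \cite{Ri}.
Theorem \ref{thm3} concerns the intermediate case of $S^1$-spectra.
Its topological predecessor is due to Madsen, Snaith and Tornehave \cite{MST}.
Naumann, Spitzweck and {\O}stv{\ae}r proved that the $\Einf$-structure of $\KGL$ is unique \cite{NSO}.
Carmeli and Luecke computed the strict units of $K(\Z)$ by combining Rezk's logarithm with the Quillen--Lichtenbaum theorem \cite{CL}.
We use the same two tools, and the summand $\widehat{\Z}$ in their answer is a precursor of our kernels.
We know of no earlier classification of $\Einf$-orientations of $\KGL$ over any base.

The projective bundle formula computes the cohomology of every power of the $K$-theory space.
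This reduces questions about natural infinite loop maps to the single spectrum $K(\Z)$.
After $p$-completion, that spectrum is the fibre of a map from $K(\Z[1/p])$ to $\Sigma K(\F_p)$.
The first term is the connective cover of a $K(1)$-local spectrum, so the logarithmic method of \cite{AHR,Wa} applies to it and produces the congruences.
The second term has only one homotopy group, and there every additive operation deloops.
The operations that deloop in characteristic $p$ but not away from $p$ account for the kernels above.

\subsection{Organization of the paper}

Section \ref{sec:deloop} sets up the delooping machinery and reduces integral statements to $p$-adic ones.
Theorem \ref{thm3} is proved in Section \ref{sec:op}, Theorems \ref{thm1} and \ref{thm2} in Section \ref{sec:or}, and Theorem \ref{thm4} in Section \ref{sec:end}.

\section{Unstable operations and their deloopings}\label{sec:deloop}

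We first recall the unstable operations on $K$-theory.
We then express a space of infinite loop maps as a limit of spaces of unstable operations in several variables (Lemma \ref{lem:D}).
This limit can be computed when the coefficients lie in a single degree (Lemma \ref{lem:poly}), which gives a local-to-global principle (Proposition \ref{prop:fracture}).

\subsection{Conventions}

\begin{p}
Presheaves are defined on the category $\Sm$ of smooth separated $\Z$-schemes of finite type.
For presheaves of spectra, $\Map$ is the mapping space and $\map$ the mapping spectrum.
We put $E_n:=\pi_nE(\Spec\Z)$.
The spectrum of units $\gl$ is formed objectwise.
\end{p}

\begin{notation}[Coefficients]
Let $A$ be $\Z$, $\Z[1/p]$, or a field.
We put $K_A(X):=K(X\otimes A)$, so that $K=K_\Z$.
We write $K_{A,p}$ for the objectwise $p$-completion of $K_A$, and $L_A$ for its objectwise $K(1)$-localization at $p$.
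Finally, $\widehat{K}_A:=\prod_pK_{A,p}$.

Each of these is an $\mathbb{A}^1$-invariant Nisnevich sheaf $E$ of $\Einf$-algebras over $K$ such that
\[
	K_0(X)\otimes E_* \to \pi_*E(X)
\]
is bijective for every product $X$ of partial flag varieties.
Indeed, by the projective bundle formula, $K(X\otimes A)$ is a free $K(A)$-module on a finite basis of $K_0(X)$.
We call any sheaf with these properties a \textit{coefficient theory}.
\end{notation}

\begin{notation}[Sources]
Let $K^\circ$ be the rank zero part of $K$, and let $\Pic$ be the presheaf of Picard groupoids.
The letter $G$ stands for one of the presheaves of connective spectra $K$, $K^\circ$, $\Pic$.
We write $G^m$ for the presheaf of pointed spaces $(\Omega^\infty G)^{\times m}$.
Addition makes $\langle m\rangle\mapsto G^m$ a functor on the category $\Fin_*$ of finite pointed sets.
In the same way, an augmented commutative ring $B$ gives a functor $\langle m\rangle\mapsto B^{\otimes m}$.
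\end{notation}

\subsection{Unstable operations}

The results of this subsection are known; see \cite{Ri,GS}, and \cite{AI} for a treatment that does not use $\mathbb{A}^1$-invariance.

\begin{lemma}\label{lem:unstable}
There is an augmented commutative ring $B=B_G$, free as an abelian group, such that
\[
	\pi_n\map(\Sigma^\infty_+G^m,E) \simeq \Hom(B^{\otimes m},E_n)
\]
naturally in $\langle m\rangle$ and in the coefficient theory $E$.
The ring $B_\Pic$ is the ring of integer-valued polynomials in one variable, and
\[
	B_K=\Z[\beta_0^{\pm1},\beta_1,\beta_2,\dotsc], \qquad B_{K^\circ}=\Z[\beta_1,\beta_2,\dotsc].
\]
The augmentation sends $\beta_0$ to $1$ and the other $\beta_i$ to $0$.
The class corresponding to $a\colon B\to E_n$ takes the value $\sum_i a(\beta_i)x^i$ on $t$ if $G=K$, and on $t-1$ if $G=K^\circ$; in the second case we set $\beta_0=1$.
\end{lemma}
\begin{proof}
By \cite[\S4]{MV}, the underlying spaces of $\Pic$, $K^\circ$ and $K$ are motivically equivalent to $\PP^\infty$, the infinite Grassmannian $\Gr$, and $\Z\times\Gr$.
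Each is a sequential colimit of finite disjoint unions $X_i$ of Grassmannians, with surjective restriction maps on $K_0$.
Put $B:=\colim_i\Hom(K_0(X_i),\Z)$.
Since $K_0(X_i^m)=K_0(X_i)^{\otimes m}$, the Milnor sequence gives the isomorphism.
The addition of $G$ makes $B$ a ring.
For $\Pic$, its product is dual to $t\mapsto t\otimes t$.
For $K^\circ$ and $K$, the splitting principle identifies the cohomology of the Grassmannian of $r$-planes with the symmetric power series in $r$ variables.
Dualizing gives the stated rings, where $\beta_i$ is dual to $x^i$.
\end{proof}

\begin{definition}[Symbol]
The \textit{symbol} of an operation on $K$ is its value on $t$.
The symbol of an operation on $K^\circ$ is its value on $t-1$.
\end{definition}

\begin{corollary}\label{cor:symbol}
Let $E$ be a coefficient theory and $n\ge0$.
The symbol identifies:
\begin{enumerate}
\item homotopy classes of additive maps $\Omega^\infty K\to\Omega^{\infty+n}E$ with $E_n[[x]]$;
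\item homotopy classes of additive maps $\Omega^\infty K^\circ\to\Omega^{\infty+n}E$ with $xE_n[[x]]$;
\item homotopy classes of H-maps $\Omega^\infty K^\circ\to\Omega^\infty\gl E$ with $1+xE_0[[x]]$.
\end{enumerate}
\end{corollary}
\begin{proof}
Additive maps correspond to derivations $B\to E_n$, where $B$ acts through its augmentation.
The maps in (iii) correspond to ring homomorphisms $B\to E_0$.
Both are freely determined by their values on the generators.
\end{proof}

\subsection{The delooping functor}

\begin{construction}
By a \textit{diagram} we mean a functor $C\colon\Fin_*^{\mathrm{op}}\to\Sp$ with $C\langle0\rangle=0$.
Right Kan extension defines $C(Y)$ for every finite pointed space $Y$.
It is the totalization of $C(Y_\bullet)$ for any finite pointed simplicial set $Y_\bullet$ modelling $Y$.
We set
\[
	D(C) := \lim_k\Sigma^kC(S^k).
\]
Projection to the term $k=0$ gives a map $D(C)\to C\langle1\rangle$.
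For a diagram $C$ of abelian groups, $\Prim C\subset C\langle1\rangle$ denotes the group of elements whose pullback along the fold map $\langle2\rangle\to\langle1\rangle$ is the sum of the pullbacks along the two projections.

Fix $G$.
To a presheaf of spectra $F$ and to an abelian group $V$ we attach the diagrams
\[
	U(F)\langle m\rangle := \tau_{\ge0}\map(\Sigma^\infty G^m,F), \qquad
	\underline{V}\langle m\rangle := \Hom(B^{\otimes m}/\Z,V).
\]
For a coefficient theory $E$, Lemma \ref{lem:unstable} says that $\pi_nU(E)=\underline{E_n}$ for $n\ge0$.
If $G$ is $K^\circ$ or $\Pic$, then also $\pi_nU(\gl E)=\underline{E_n}$ for $n\ge1$, while $\pi_0U(\gl E)$ is the multiplicative group $1+\underline{E_0}$.
For the last statement, note that a reduced class on a product of Grassmannians is nilpotent.
\end{construction}

\begin{lemma}\label{lem:D}
\leavevmode
\begin{enumerate}
\item The functor $D$ preserves limits. If $\pi_iC=0$ for $i>n$, then $\pi_iD(C)=0$ for $i>n$.
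\item If $C$ is a diagram of abelian groups, then $\pi_0D(C)=\Prim C$.
\item There is a natural equivalence $\Map(G,F)\simeq\Omega^\infty D(U(F))$. The projection to $\Omega^\infty U(F)\langle1\rangle$ takes a map to its underlying map of spaces.
\end{enumerate}
\end{lemma}
\begin{proof}
It is clear that $D$ preserves limits.
We compute $C(S^k)$ with the model $\Delta^k/\partial\Delta^k$.
The resulting cosimplicial spectrum vanishes in degrees below $k$, which proves (i).
Its first differential $C\langle1\rangle\to C\langle k+1\rangle$ is, in functional notation,
\[
	(\delta c)(y_0,\dotsc,y_k)=c(y_0)-c(y_0+y_1)+c(y_1+y_2)-\dotsb\pm c(y_k).
\]
For $k\ge1$ its kernel is $\Prim C$, which proves (ii).

As $G$ is connective, we have $G\simeq\colim_k\Sigma^{-k}\Sigma^\infty\Omega^\infty\Sigma^kG$, and $\Omega^\infty\Sigma^kG$ is the value on $S^k$ of the $\Gamma$-space $\langle m\rangle\mapsto G^m$.
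Therefore $\map(G,F)$ is obtained by applying $D$ to $\langle m\rangle\mapsto\map(\Sigma^\infty G^m,F)$.
By (i), replacing this diagram by its connective cover does not change $\Omega^\infty D$.
\end{proof}

The next lemma is the computation of the $\Gamma$-cohomology of a polynomial ring, due to Richter and Robinson \cite{RR}.

\begin{lemma}\label{lem:poly}
\leavevmode
\begin{enumerate}
\item If $G$ is $K$ or $K^\circ$, then $\pi_{-1}D(\underline{V})=0$ for every abelian group $V$.
\item If $V$ is a $\Q$-vector space, then $D(\underline{V})$ is concentrated in degree zero for all three choices of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $G$ is $K$ or $K^\circ$.
Let $N\subset B$ be the multiplicative monoid generated by the elements $1+\beta_i$ for $i\ge1$ and by $\beta_0^{\pm1}$.
Then $B$ is the monoid ring $\Z[N]$ with its usual augmentation.
Hence $\underline{V}\langle m\rangle$ is the group of pointed functions $N^m\to V$, and for $k\ge1$ the spectrum $\underline{V}(S^k)$ is the reduced cochain complex of $K(N^{\mathrm{gp}},k)$.
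It follows that
\[
	D(\underline{V})\simeq\map(HN^{\mathrm{gp}},HV).
\]
Since $N^{\mathrm{gp}}$ is free, this is a product of copies of $\map(H\Z,HV)$.
Now use $H^1(H\Z;V)=0$ and $H\Z\otimes\Q\simeq\mathbb{S}\otimes\Q$.
If $G=\Pic$ and $V$ is rational, the same argument applies to $B\otimes\Q$, which is a polynomial ring in one variable.
\end{proof}

\subsection{From $p$-adic to integral maps}

\begin{proposition}\label{prop:fracture}
Let $A$ be $\Z$ or a finite field.
Let $(F,F_p)$ be either $(K_A,K_{A,p})$ or $(\gl K_A,\gl K_{A,p})$, and assume $G\neq K$ in the second case.
Then
\[
	\pi_0\Map(G,F) \to \prod_p\pi_0\Map(G,F_p)
\]
is injective.
If $G$ is $K$ or $K^\circ$, its image consists of the families whose symbols are all equal to one series in $\Z[[x]]$.
\end{proposition}
\begin{proof}
Put $\widehat{F}:=\prod_pF_p$, which is $\widehat{K}_A$ or $\gl\widehat{K}_A$.
Let $C$ be the cofibre of $U(F)\to U(\widehat{F})$.
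The groups $K_n(A)$ are finitely generated by Quillen's theorems.
Thus this map is injective on homotopy groups, and
\[
	\pi_nC=\underline{V_n}, \qquad V_n:=K_n(A)\otimes\widehat{\Z}/\Z, \qquad \text{for } n\ge1.
\]
Each $V_n$ is rational, and $V_1=0$ because $K_1(A)$ is finite.
Apply $D$ to the Postnikov tower of $\tau_{\ge1}C$.
By Lemma \ref{lem:poly} (ii), the $n$-th layer remains concentrated in degree $n$, so $D(\tau_{\ge1}C)$ is $2$-connective.
Lemma \ref{lem:D} now shows that $\pi_1D(C)=0$ and that $\pi_0D(C)\to\pi_0C\langle1\rangle$ is injective.

By the long exact sequence, $\pi_0\Map(G,F)$ injects into $\pi_0\Map(G,\widehat{F})$.
Its image consists of the maps whose underlying class $B\to\widehat{\Z}$ takes values in $\Z$.
That class is a derivation or a ring homomorphism, so the condition can be checked on the $\beta_i$.
\end{proof}

\section{Infinite loop operations}\label{sec:op}

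This section determines the maps of presheaves of spectra $K\to K$.
With $K(1)$-local coefficients, an additive operation has at most one delooping, and it has one exactly when its symbol is a measure on $\Z_p^\times$ (Proposition \ref{prop:K1}).
The localization sequence at $p$ then gives the answer over $\Z$.
We fix a prime $p$ and write $\Lambda:=\Lambda_p$.

\subsection{Measures}

\begin{p}\label{p:measure}
The Amice transform $\mu\mapsto\int t^u\,d\mu(u)$ identifies $\Z_p$-valued measures on $\Z_p$ with $\Z_p[[x]]$.
Restriction of measures to $p\Z_p$ corresponds to $g\mapsto\frac1p\sum_{\zeta^p=1}g(\zeta t)$.
Hence $\Lambda$ consists of the measures on $\Z_p^\times$, and
\[
	\Z_p[[x]]=\Lambda\oplus\psi\Z_p[[x]], \qquad (\psi g)(t):=g(t^p).
\]
Put $P_K:=\Z_p[[x]]$ and $P_{K^\circ}:=x\Z_p[[x]]$.
Restriction of additive operations from $K$ to $K^\circ$ acts on symbols by $g(t)\mapsto g(t)-g(1)$.
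The constants lie in the image of $\psi$, so this map embeds $\Lambda$ into $P_{K^\circ}$.
In both cases we have
\[
	P_G=\Lambda\oplus\psi P_G,
\]
and $\psi$ is injective.
\end{p}

\begin{lemma}[cf.\ \cite{Ri}]\label{lem:measure}
Every $g\in\Lambda$ is the symbol of a map of presheaves of spectra $K\to K_{\Z,p}$.
\end{lemma}
\begin{proof}
By the motivic Snaith theorem \cite{GS,SO}, $\KGL$ is the colimit of the spectra $\Sigma^{-2i,-i}\Sigma^\infty_+\PP^\infty$ along multiplication by the Bott class $1-[\mathcal{O}(-1)]$.
On the $\KGL^\wedge_p$-cohomology $\Z_p[[x]]$ of these spectra, the transition map is $t\frac{d}{dt}$.
On measures this is multiplication by $u$, which is bijective on $\Lambda$.
Thus $g$ extends to an element of the inverse limit.
By the Milnor sequence, it comes from a map $\KGL\to\KGL^\wedge_p$.
\end{proof}

\subsection{$K(1)$-local coefficients}

\begin{p}[Quillen--Lichtenbaum]\label{p:QL}
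We call $A$ \textit{tame} if it is $\Z[1/p]$, or a finite or algebraically closed field of characteristic different from $p$.
For tame $A$, the map
\[
	K(A)^\wedge_p\to\tau_{\ge0}L_{K(1)}K(A)
\]
is an equivalence, its homotopy groups are finitely generated over $\Z_p$, and its $\pi_0$ is $\Z_p$.
For fields this follows from the computations of Quillen \cite{Qu} and Suslin \cite{Su}.
For $\Z[1/p]$ it is the Quillen--Lichtenbaum theorem; see \cite[\S2]{CL} for this formulation, including $p=2$.
By Lemma \ref{lem:D} (iii), we deduce that
\[
	\Map(G,K_{A,p})\simeq\Map(G,L_A)
\]
for tame $A$, and likewise for $\gl$ when $G\ne K$.
We also have $L_{K(1)}K^\circ\simeq L_{K(1)}K\simeq L_{\Z[1/p]}$.
Indeed, $K(1)$-localization kills bounded above spectra and $K(\F_p)$-modules.
\end{p}

\begin{p}[Bousfield--Kuhn functor]\label{p:BK}
There is a functor $\Phi$ from pointed spaces to $K(1)$-local spectra with a natural equivalence $\Phi\Omega^\infty\simeq L_{K(1)}$.
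The homotopy groups of $\Phi(Y)$ with $\Z/p^r$-coefficients are naturally the $v_1$-periodic homotopy groups of $Y$ with $\Z/p^r$-coefficients \cite{Bo,Ku}.
We apply $\Phi$ objectwise.
If $F$ is objectwise $K(1)$-local, then any map $\phi\colon G\to F$ is the composite
\[
	G\to L_{K(1)}G\xrightarrow{\Phi(\Omega^\infty\phi)}F.
\]
In particular, $\phi$ is null as soon as $\Omega^\infty\phi$ is null.
\end{p}

\begin{lemma}\label{lem:psi}
Let $G$ be $K$ or $K^\circ$, and let $\psi^p\colon\Omega^\infty G\to\Omega^\infty G$ be the Adams operation, that is, the additive map with symbol $t^p$ or $t^p-1$.
Then $\Phi(\psi^p)$ is null.
\end{lemma}
\begin{proof}
Put $e:=\Phi(\psi^p)$ and regard it as a map $G\to L_{\Z[1/p]}$.
By \ref{p:BK} and Corollary \ref{cor:symbol}, we only need to show that its symbol $g\in\Z_p[[x]]$ vanishes.

The operation $\psi^p$ extends to filtered colimits of smooth $\Z$-algebras, and therefore so does $e$.
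We evaluate on $\overline{\Q}$.
By \cite{Su}, $K(\overline{\Q})^\wedge_p$ is $p$-complete connective complex $K$-theory.
Under this identification, the map $B\mu_{p^\infty}\to\Omega^\infty K(\overline{\Q})$ becomes the tautological line bundle on $(\mathbb{CP}^\infty)^\wedge_p$.
Pullback along $B\mu_{p^\infty}\to\Pic(\overline{\Q})$ is thus a ring homomorphism
\[
	\Z_p[[x]]\to\KU_p^0(\mathbb{CP}^\infty)=\Z_p[[x]]
\]
which fixes $x$, so it is the identity.
It suffices to show that the self-map $e(\overline{\Q})$ of $\KU_p$ acts by zero on this group.

On the identity component, the $p$-completion of $\psi^p(\overline{\Q})$ is an H-map $BU^\wedge_p\to BU^\wedge_p$ taking $t-1$ to $t^p-1$.
Hence it is the topological Adams operation, and it multiplies $\pi_{2j}$ by $p^j$.
For each $r$, it vanishes on homotopy groups with $\Z/p^r$-coefficients in large degrees.
Therefore $e(\overline{\Q})$ is zero on $\pi_*(\KU_p/p^r)$ for all $r$, and so on $\pi_*\KU_p$.
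It then acts by zero on $\KU_p^0(\mathbb{CP}^n)\otimes\Q$ for every $n$.
As $\KU_p^0(\mathbb{CP}^n)$ is torsion-free, we conclude by passing to the limit.
\end{proof}

\begin{proposition}\label{prop:K1}
Let $G$ be $K$ or $K^\circ$, let $A$ be tame, and let $n\ge0$.
The symbol map
\[
	\pi_n\Map(G,L_A)\to P_G\otimes_{\Z_p}(L_A)_n
\]
is injective with image $\Lambda\otimes_{\Z_p}(L_A)_n$.
\end{proposition}
\begin{proof}
Injectivity follows from \ref{p:BK} and Corollary \ref{cor:symbol}.
Multiplying the maps of Lemma \ref{lem:measure} by elements of $(L_A)_n$, we see that the image contains $\Lambda\otimes(L_A)_n$.
By \ref{p:measure}, it remains to show that a map $\phi\colon G\to\Sigma^{-n}L_A$ is null if its symbol has the form $\psi h$.
Let $H$ be the additive map of spaces with symbol $h$.
Then $\Omega^\infty\phi\simeq H\circ\psi^p$, since both sides are additive and have the same symbol.
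Hence $\Phi(\Omega^\infty\phi)\simeq\Phi(H)\circ\Phi(\psi^p)$ is null by Lemma \ref{lem:psi}, and so is $\phi$.
\end{proof}

\subsection{Operations over the integers}

\begin{lemma}\label{lem:loc}
Let $F_A$ be $K_{A,p}$ or $\gl K_{A,p}$, and assume $G\ne K$ in the second case.
Put $M:=\Map(G,F_\Z)$ and $M':=\Map(G,F_{\Z[1/p]})$.
Then $\pi_nM\simeq\pi_nM'$ for $n\ge2$, and there is an exact sequence
\[
	0\to\pi_1M\to\pi_1M'\xrightarrow{\partial}\Prim\underline{\Z_p}\to\pi_0M\to\pi_0M'.
\]
The map $\partial$ applies the valuation $v\colon K_1(\Z[1/p])\otimes\Z_p\to\Z_p$ to the coefficients of the underlying operation.
If $G$ is $K$ or $K^\circ$, then $\Prim\underline{\Z_p}=P_G$ and the last map is surjective.
\end{lemma}
\begin{proof}
We have $K(\F_p)^\wedge_p\simeq H\Z_p$.
By Quillen's localization sequence, $K(\Z)^\wedge_p\to K(\Z[1/p])^\wedge_p$ is bijective on $\pi_n$ for $n\ne1$.
On $\pi_1$ it is injective, and $v$ identifies the cokernel with $\Z_p$.
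For either choice of $F_A$ we get a cofibre sequence of diagrams
\[
	U(F_\Z)\to U(F_{\Z[1/p]})\to\Sigma\underline{\Z_p}.
\]
Apply $D$, and use Lemma \ref{lem:D} and Lemma \ref{lem:poly} (i).
\end{proof}

\begin{theorem}\label{thm:addp}
We have $\pi_n\Map(K,K_{\Z,p})\simeq\Lambda\otimes K_n(\Z)$ for $n\ge1$, and the symbol gives an exact sequence
\[
	0\to\Z_p[[x]]/\Lambda\to\pi_0\Map(K,K_{\Z,p})\to\Lambda\to0.
\]
Up to sign, the class of $t^p$ in the left term maps to $\gamma_p$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:loc} with $G=K$ and $F_A=K_{A,p}$.
By \ref{p:QL} and Proposition \ref{prop:K1}, we have $\pi_nM'=\Lambda\otimes K_n(\Z[1/p])$.
The map $\partial$ is $\mathrm{id}\otimes v$, so its image is $\Lambda$ and its kernel is $\Lambda\otimes K_1(\Z)$.
This gives the first two assertions.

In the present case, the cofibre sequence of diagrams above is induced by the localization sequence of presheaves
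\[
	K_{\F_p,p}\xrightarrow{i_*}K_{\Z,p}\to K_{\Z[1/p],p},
\]
whose boundary map is $K$-linear and equals $\pm v$ on $\pi_1$ over $\Spec\Z$.
Thus $\Prim\underline{\Z_p}$ is $\pi_0\Map(K,K_{\F_p,p})$, and its map to $\pi_0M$ is composition with $\pm i_*$.
Finally, $\mathrm{Fr}^*i^*$ has symbol $t^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The exact sequence follows from Theorem \ref{thm:addp} and Proposition \ref{prop:fracture}.
Corollary \ref{cor:symbol} gives the description of the kernel.
By the projection formula, the symbol of $\gamma_p$ is $t^p\cdot[\F_p]$, which is zero because $[\F_p]=0$ in $K_0(\Z)$.
On the other hand, $t^p=\psi t$ has infinite order in $\Z_p[[x]]/\Lambda$ by \ref{p:measure}.
\end{proof}

\section{Orientations}\label{sec:or}

The Thom isomorphism turns $\Einf$-orientations into infinite loop maps from $K^\circ$ to a spectrum of units.
With $K(1)$-local coefficients, Rezk's logarithm compares these with the additive maps of Section \ref{sec:op} (Proposition \ref{prop:log}).
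From this we deduce the $p$-adic classification and then the integral one.

\subsection{Exponential classes}

\begin{lemma}\label{lem:thom}
Let $A$ be $\Z$, $\Z[1/p]$, or a field.
There are equivalences
\[
	\Ori(\KGL_A)\simeq\Map(K^\circ,\gl K_A), \qquad
	\Ori((\KGL_A)^\wedge_p)\simeq\Map(K^\circ,\gl K_{A,p}),
\]
under which a map with symbol $f$ induces the orientation $\tau_f$.
\end{lemma}
\begin{proof}
Let $E$ be the pushforward to $\SH(\Z)$ of $\KGL_A$ or of its $p$-completion.
The standard orientation makes $E$ an $\Einf$-algebra over $\MGL$ \cite[\S6]{HJNTY}.
The Thom diagonal gives an equivalence $\MGL\otimes\MGL\simeq\MGL\otimes\Sigma^\infty_+\Omega^\infty K^\circ$ of $\Einf$-algebras over $\MGL$ \cite[\S16]{BH}.
Therefore
\[
	\Map_\CAlg(\MGL,E)\simeq\Map_\CAlg(\Sigma^\infty_+\Omega^\infty K^\circ,E)\simeq\Map(K^\circ,\gl E).
\]
By construction, the orientation corresponding to $\rho\colon K^\circ\to\gl E$ multiplies the standard Thom class of a vector bundle $\mathcal{E}$ by $\rho(\mathcal{E}-\operatorname{rk}\mathcal{E})$.
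\end{proof}

We use these equivalences to make $\pi_0\Ori$ an abelian group.

\begin{notation}
For $f\in1+x\Z_p[[x]]$, put
\[
	\ell_p(f):=\frac1p\log\frac{f(t)^p}{f(t^p)}.
\]
This lies in $x\Z_p[[x]]=P_{K^\circ}$, because $f(t)^p\equiv f(t^p)$ modulo $p$.
We define $b_j$ by $\log f(e^z)=\sum_{j\ge1}b_jz^j/j!$.
\end{notation}

\begin{lemma}\label{lem:norm}
For $f\in1+x\Z_p[[x]]$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ satisfies $(\mathrm{N}_p)$.
\item $\ell_p(f)$ lies in the summand $\Lambda$ of $P_{K^\circ}$.
\item There is a $\Z_p$-valued measure $\mu$ on $\Z_p^\times$ with $\int u^j\,d\mu=(1-p^{j-1})b_j$ for all $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $g:=\ell_p(f)$.
Condition (ii) says that $g=\int(t^u-1)\,d\mu$ for a measure $\mu$ on $\Z_p^\times$.
Substituting $t=e^z$ shows that this is (iii).
By \ref{p:measure}, condition (ii) also says that $\sum_\zeta g(\zeta t)$ is constant.
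The derivative of this sum is the logarithmic derivative of $\prod_\zeta f(\zeta t)/f(t^p)$.
So (ii) holds if and only if this quotient equals its value at $t=1$, which is (i).
\end{proof}

\subsection{The logarithm}

\begin{p}[Rezk's formula]\label{p:rezk}
For a $K(1)$-local $\Einf$-ring $R$, the functor $\Phi$ yields a natural map of spectra $\ell\colon\gl R\to R$.
For a finite complex $Y$, the ring $R^0(Y)$ has a natural $\delta$-ring structure $\theta$, with Frobenius lift $\varphi(y)=y^p+p\theta(y)$.
Assume that the torsion of $\pi_0L_{K(1)}\mathbb{S}$ maps to zero in $\pi_0R$.
Then \cite[Theorem 1.9]{Re} states that
\[
	\ell(y)=\sum_{k\ge1}(-1)^k\frac{p^{k-1}}{k}\Bigl(\frac{\theta(y)}{y^p}\Bigr)^k
\]
for $y\in R^0(Y)^\times$.
In the torsion-free case this is $\frac1p\log(y^p/\varphi(y))$.
On $\pi_n$ for $n\ge1$, it gives $\ell=1-\theta$.
The assumption holds for $R=L_A(X)$ with $A$ tame, since $(L_A)_0=\Z_p$.
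\end{p}

\begin{lemma}\label{lem:theta}
Let $A$ be tame and let $X$ be a product of Grassmannians.
\begin{enumerate}
\item On $\pi_0L_A(X)=K_0(X)\otimes\Z_p$, the map $\varphi$ is the Adams operation $\psi^p$.
\item For $n\ge1$, the map $\ell$ acts on $\pi_nL_A(X)=K_0(X)\otimes(L_A)_n$ as $1-\psi^p\otimes\theta$.
\item For $A=\Z[1/p]$, the map $\theta$ is the identity on $(L_A)_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The composite $\Pic\to\gl L_A\xrightarrow{\ell}L_A$ is null, because $\Pic$ is objectwise $K(1)$-acyclic.
Since $(L_A)_1=A^\times\otimes\Z_p$ for $A=\Z[1/p]$, this proves (iii).

Let $\mathcal{L}$ be a line bundle on a product of flag varieties.
The element $w:=\theta(\mathcal{L})/\mathcal{L}^p$ has rank zero and is therefore nilpotent.
By Rezk's formula, $0=\ell(\mathcal{L})$ is $w$ times a unit.
Thus $\varphi(\mathcal{L})=\mathcal{L}^p$, and (i) follows from the splitting principle.

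Products of reduced classes on $S^n$ vanish.
On such classes, the $\delta$-ring identities show that $\theta$ is additive and that $\theta(a\epsilon)=\varphi(a)\theta(\epsilon)$ for $a\in\pi_0L_A(X)$.
This gives (ii).
\end{proof}

\begin{proposition}\label{prop:log}
Let $G$ be $K^\circ$ or $\Pic$, and let $A$ be tame.
The following square of spaces is cartesian:
\[
\xymatrix{
	\Map(G,\gl L_A) \ar[r]^-\ell \ar[d] & \Map(G,L_A) \ar[d] \\
	\Prim\pi_0U(\gl L_A) \ar[r]^-\ell & \Prim\pi_0U(L_A).
}
\]
For $G=K^\circ$, the bottom map is $f\mapsto\ell_p(f)$ on symbols.
\end{proposition}
\begin{proof}
Let $X$ be a product of Grassmannians.
On the nilpotent ideal $\widetilde{K}_0(X)$ we have $\psi^p(y)\equiv y^p$ modulo $p$, so $\psi^p$ is nilpotent on $\widetilde{K}_0(X)/p$.
It follows that $1-\psi^p\otimes\theta$ is an automorphism of the finitely generated $\Z_p$-module $\widetilde{K}_0(X)\otimes(L_A)_n$ for $n\ge1$.
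We pass to the limit over the $X$ approximating $G^m$ and use Lemma \ref{lem:theta} (ii).
This shows that $\ell\colon U(\gl L_A)\to U(L_A)$ is bijective on $\pi_n$ for $n\ge1$.
The square formed by this map and its $0$-truncation is therefore cartesian.
Applying $\Omega^\infty D$ gives the square in the statement, by Lemma \ref{lem:D}.
The last assertion follows from Lemma \ref{lem:theta} (i).
\end{proof}

\subsection{$p$-adic orientations}

\begin{theorem}\label{thm:padic}
Put $O_A:=\Ori((\KGL_A)^\wedge_p)$, and let $\mathcal{N}_p\subset1+x\Z_p[[x]]$ be the group of series satisfying $(\mathrm{N}_p)$.
\begin{enumerate}
\item If $A$ is a finite field of characteristic $p$, then $O_A$ is equivalent to the discrete set $1+x\Z_p[[x]]$.
\item If $A$ is tame, then the symbol gives $\pi_0O_A\simeq\mathcal{N}_p$, and $\pi_nO_A\simeq\Lambda\otimes_{\Z_p}\pi_nK(A)^\wedge_p$ for $n\ge1$.
\item We have $\pi_nO_\Z\simeq\Lambda\otimes K_n(\Z)$ for $n\ge1$, and the symbol gives an exact sequence
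\[
	0\to x\Z_p[[x]]\to\pi_0O_\Z\to\mathcal{N}_p\to0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
We take $G=K^\circ$, write $P:=P_{K^\circ}$, and use Lemma \ref{lem:thom} throughout.

(i) Since $K(A)^\wedge_p\simeq H\Z_p$, the diagram $U(\gl K_{A,p})$ is discrete.
The claim follows from Lemma \ref{lem:D} and Corollary \ref{cor:symbol}.

(ii) By \ref{p:QL}, $O_A$ is the upper left corner of the square in Proposition \ref{prop:log}.
The bottom row of that square is discrete.
By Proposition \ref{prop:K1}, the right vertical map is on $\pi_0$ the inclusion of $\Lambda$ in $P$.
Hence $\pi_0O_A$ is the set of $f$ with $\ell_p(f)\in\Lambda$, which is $\mathcal{N}_p$ by Lemma \ref{lem:norm}.
The higher homotopy groups are those of $\Map(K^\circ,L_A)$.

(iii) By Lemma \ref{lem:loc} and (ii), we only need the kernel and cokernel of $\partial\colon\pi_1O_{\Z[1/p]}\to P$.
Put $W:=K_1(\Z[1/p])\otimes\Z_p$.
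An element of $\pi_1O_{\Z[1/p]}$ has an underlying additive operation, with a symbol $a\in P\otimes W$.
By Lemma \ref{lem:theta} (ii) and (iii), its logarithm has symbol $(1-\psi)a$.
The map $1-\psi$ is an automorphism of $P$, because it acts on the $j$-th graded piece of the $x$-adic filtration by $1-p^j$.
Propositions \ref{prop:log} and \ref{prop:K1} therefore show that the symbol identifies
\[
	\pi_1O_{\Z[1/p]}\simeq\bigl((1-\psi)^{-1}\Lambda\bigr)\otimes_{\Z_p}W.
\]
Under this identification $\partial$ is $\mathrm{id}\otimes v$.
Its kernel is isomorphic to $\Lambda\otimes K_1(\Z)$, and its cokernel is
\[
	P/(1-\psi)^{-1}\Lambda\simeq P/\Lambda\simeq\psi P\simeq x\Z_p[[x]]. \qedhere
\]
\end{proof}

\subsection{Integral orientations}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $A$ be $\Z$ or a finite field.
By Lemma \ref{lem:thom} and Proposition \ref{prop:fracture}, an element of $\pi_0\Ori(\KGL_A)$ is the same as a series $f\in1+x\Z[[x]]$ together with, for each prime $p$, an element of $\pi_0\Ori((\KGL_A)^\wedge_p)$ with symbol $f$.
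Now apply parts (i) and (ii) of Theorem \ref{thm:padic} if $A$ is finite, and part (iii) if $A=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $\tau_f$ is induced by an $\Einf$-map and that $p$ is not nilpotent on $S$.
Since $S$ is quasi-compact, it has a geometric point of characteristic different from $p$.
We pull back to this point and complete at $p$.
Then Theorem \ref{thm:padic} (ii) gives $(\mathrm{N}_p)$.

For the converse, assume first that no prime is nilpotent on $S$.
Then Theorem \ref{thm2} provides an $\Einf$-map over $\Z$, which we pull back to $S$.
Otherwise exactly one prime $q$ is nilpotent on $S$, and $\SH(S)\simeq\SH(S\otimes\F_q)$ by nil-invariance.
So we may assume that $S=\Spec\F_q$.
By Theorem \ref{thm:padic}, $f$ is the symbol of a $p$-complete $\Einf$-orientation for every $p$: use (i) for $p=q$ and (ii) for $p\ne q$.
Proposition \ref{prop:fracture} assembles these into an integral one.
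\end{proof}

\begin{example}
The series $t^k$ satisfies $(\mathrm{N}_p)$ for all $k\in\Z$ and all $p$.
The series $f=2t-1$ does not satisfy $(\mathrm{N}_2)$, since $(4t^2-1)/3\ne2t^2-1$.
\end{example}

We end by showing that the conditions have many common solutions.
The argument follows the one given by Sprang and Naumann for real $K$-theory \cite{SN}.

\begin{proposition}
Uncountably many $f\in1+x\Z[[x]]$ satisfy $(\mathrm{N}_p)$ for all primes $p$.
\end{proposition}
\begin{proof}
Call $(b_1,\dotsc,b_n)\in\Z^n$ admissible if, for every $p$, some measure on $\Z_p^\times$ has $j$-th moment $(1-p^{j-1})b_j$ for $1\le j\le n$.
Every $(b_1)$ is admissible.
Given an admissible $n$-tuple, the $(n+1)$-st moments of such measures form a coset of an ideal $I_p\subset\Z_p$.
The functions $u,\dotsc,u^{n+1}$ on $\Z_p^\times$ are linearly independent, so $I_p\ne0$.
For $p>n+1$ they remain independent modulo $p$, so $I_p=\Z_p$.
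By the Chinese remainder theorem, the tuple has infinitely many admissible extensions.
We thus obtain uncountably many sequences $(b_j)$ with admissible initial segments.
Since $\Lambda_p$ is compact, each satisfies condition (iii) of Lemma \ref{lem:norm} at every $p$.

It remains to see that the corresponding $f\in1+x\Q[[x]]$ is integral.
The series $ft^{-b_1}$ lies in $1+x^2\Q[[x]]$, and $\ell_p(ft^{-b_1})=\ell_p(f)$ lies in $x^2\Z_p[[x]]$.
For $R=\Z_p$ and $R=\Q_p$, the map $\ell_p\colon1+x^2R[[x]]\to x^2R[[x]]$ is bijective, because it acts on the $j$-th graded piece by $1-p^{j-1}$.
Hence $f\in\Z_p[[x]]$ for all $p$.
\end{proof}

\section{Multiplicative endomorphisms}\label{sec:end}

We now apply the same tools with $G=\Pic$.
The result is an algebraic counterpart of the uniqueness theorem of Antieau, Gepner and G\'omez for twists of complex $K$-theory \cite{AGG}.
Together with a universal property of $K$-theory, it gives Theorem \ref{thm4}.

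\subsection{Actions of the Picard stack}

\begin{proposition}\label{prop:pic}
Every map of presheaves of spectra $\Pic\to\gl K$ is homotopic to $\mathcal{L}\mapsto\mathcal{L}^{\otimes k}$ for a unique $k\in\Z$.
\end{proposition}
\begin{proof}
Take $G=\Pic$.
An element of $\Prim\underline{\Z_p}$ is a series $g\in\Z_p[[x]]$ with $g(tt')=g(t)+g(t')$.
Such a series is a multiple of $\log t$, hence zero.
Also $\Map(\Pic,L_{\Z[1/p]})$ is contractible.
By Proposition \ref{prop:fracture}, Lemma \ref{lem:loc} and Proposition \ref{prop:log}, it follows that a map $\Pic\to\gl K$ is determined up to homotopy by its underlying H-map.
The latter is a series $f\in1+x\Z[[x]]$ with $f(tt')=f(t)f(t')$, so $f=t^k$ for an integer $k$.
\end{proof}

\subsection{Endomorphisms of $K$-theory}

\begin{p}\label{p:univ}
A Zariski sheaf $E$ of modules over $\mathbb{S}[\Pic]$ satisfies the projective bundle formula if the powers $(1-[\mathcal{O}(-1)])^i$ for $0\le i\le n$ induce equivalences $E(X)^{\oplus(n+1)}\simeq E(\PP^n_X)$ for all $X$ and $n$.
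Annala and Iwasa proved that $K$ is the image of $\mathbb{S}[\Pic]$ under the symmetric monoidal localization onto such modules \cite{AI}.
In particular, $K$ is initial among the $\Einf$-algebras over $\mathbb{S}[\Pic]$ that satisfy the formula.
\end{p}

\begin{proof}[Proof of Theorem \ref{thm4}]
Consider the restriction map
\[
	\Map_\CAlg(K,K)\to\Map_\CAlg(\mathbb{S}[\Pic],K)=\Map(\Pic,\gl K).
\]
By Proposition \ref{prop:pic}, the components of the target are indexed by $k\in\Z$.
For $k=\pm1$, the classes $(1-[\mathcal{O}(-k)])^i$ with $0\le i\le n$ form a basis of $K_0(\PP^n)$.
The corresponding $\mathbb{S}[\Pic]$-algebra therefore satisfies the projective bundle formula, and the fibre over $k$ is contractible by \ref{p:univ}.
These two components contain the identity and the duality.

If $k\ne\pm1$, choose a prime $p$ dividing $k$.
A point of the fibre would be a map of presheaves of spectra $K\to K$ with symbol $t^k$.
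Since $t^k\notin\Lambda_p$, Theorem \ref{thm3} shows that there is none.
\end{proof}

\end{document}
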